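# Pattern Formation without Chirality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which patterns can be formed in the plane by anonymous, oblivious, asynchronous robots that share neither a coordinate system nor a sense of handedness (chirality). For $n\ge 3$ robots, a pattern can be formed from an initial configuration if and only if every symmetry group that acts freely on the robots also fixes a copy of the pattern. These robots therefore form the same patterns as their fully synchronous counterparts with unbounded memory. The result covers all initial configurations with distinct positions, patterns with multiplicities, and arbitrary sets of acceptable patterns. All moves are straight and may be interrupted. Without chirality, the problem had been solved for initial configurations with a leader and for two special patterns, the point and the regular polygon.

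## 1 Introduction

A swarm of identical robots can arrange itself into a prescribed shape without a leader or a common map. The *pattern formation problem* of Suzuki and Yamashita [14] asks which shapes can be reached from which initial positions. The basic obstacle is symmetry: robots that see the same picture make the same move.

The problem is well understood if the robots have *chirality*, i.e., agree on the clockwise direction. Apart from the rendezvous of two robots, rotational symmetry is then the only obstacle. This was shown for synchronous and semi-synchronous robots in [14, 16] and stated for asynchronous robots by Fujinaga et al. [10]. Cicerone, Di Stefano, and Navarra found a flaw in the asynchronous algorithm [3] and later gave a new one [4]. They describe the removal of chirality as the main question left open by [10], and they answer it for initial configurations in which a leader can be elected [3]. Two patterns are known to be formable from all initial configurations: the point [5] and the regular polygon [9, 12].

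We settle the general case. As an example, four robots that start in a non-square rhombus can form every parallelogram. The rhombus has two mirrors, but they pass through robots, which can step aside. Four robots that start in a rectangle can form only rectangles, possibly degenerate ones, because here the mirrors are empty. We show that groups that act freely on the robots, like the group of the rectangle, are the only obstacle.

The difficulty lies in pending moves. A robot may act on an old snapshot, while the others observe a half-finished step and mistake it for another phase of the algorithm. Our key observation is that this confusion is very limited if only one orbit of the symmetry group moves and its robots stay almost level with each other. The resting robots then determine the symmetry, and a new move can always be joined to the moves defined before it with no robot in transit. This lets us grow the algorithm backwards from the pattern, one compact set of configurations at a time.

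Several ingredients come from earlier work. The free-action obstruction is due to [14], in the group-theoretic form of [15, 17]. Moving one class of robots at a time and stopping at critical points are techniques from [5, 9]. Supporting polygons appear in [6, 9], and ours generalizes the square of Mamino and Viglietta [12]. Chaining controllers backwards from a goal is classical in motion planning [2, 11]. We specify behavior on representatives and complete it under the group action, as Ehlers and Finkbeiner [7] do for reactive systems.

Section 3 states the characterization. Section 4 shows how to extend a partial algorithm, and Section 5 shows that the extensions reach every feasible configuration.

## 2 Preliminaries

We identify the plane with $\mathbb C$. A *configuration* of $n\ge3$ robots is a vector $x\in\mathbb C^n$. The labels serve only the analysis. Every robot repeats a cycle in which it takes a snapshot, computes a destination, and moves straight towards it. The snapshot is the multiset of all positions in the robot's own coordinate system, which is centered at the robot and has arbitrary unit, rotation, and handedness. An *algorithm* is a function from snapshots to destinations, common to all robots. The robots are thus *oblivious*.

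An adversary chooses the coordinate systems and the timing. Every robot performs infinitely many cycles, each of finite duration, and finitely many in any bounded time. Robots can be seen while moving. A move may be cut short after a distance $\delta>0$, which is fixed for the execution and unknown to the robots. The system is *frozen* if no robot has an unfinished non-null move. Executions start frozen, at distinct positions.

Let $\Gamma$ be the group of pairs $\gamma=(g,\pi)$ of a similarity of the plane and a permutation of the robots, acting by $(\gamma x)_{\pi(j)}=g(x_j)$. We write $g$ for $(g,\mathrm{id})$ and call $g$ *direct* if it preserves orientation. Let $X$ be the set of configurations with at least two different positions, and $X^\circ$ the set of those with $n$ different positions. For $x\in X$, the stabilizer $\Gamma_x$ is finite.

A *symmetry group* is a subgroup $H$ of $\Gamma_x$ for some $x\in X^\circ$. It acts faithfully on the plane as a cyclic or dihedral group of isometries. There are finitely many symmetry groups up to conjugacy in $\Gamma$. We write $\mathrm{Fix}(H)$ for the affine space of configurations fixed by $H$, and
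$$X_H=\{x\in X^\circ:\Gamma_x=H\}.$$

The group $H$ is *free* if no element other than the identity fixes a robot, and *transitive* if the robots form a single orbit. If $\Gamma_x$ is transitive for $x\in X^\circ$, then $x$ is a regular polygon or $\Gamma_x$ is a free dihedral group of order $n$. A set $O$ of robots is *inner* in $x$ if its positions have a smaller diameter than those of the other robots.

We need an elementary case of the slice theorem for proper group actions [13].

**Lemma 1.**

(a) If $x_\nu\to x$ and $\gamma_\nu x_\nu\to y$ with $x,y\in X$, then $(\gamma_\nu)$ has a convergent subsequence. In particular, $\Gamma C$ is closed in $X$ for compact $C\subseteq X$.

(b) Let $x\in X$ and $H=\Gamma_x$. If $z$ and $\gamma z$ are close enough to $x$, then $\gamma=gh$ with $h\in H$ and $g$ a direct similarity.

(c) Suppose in addition that $x\in X^\circ$, and that $z$ and $\gamma z$ agree with members of $\mathrm{Fix}(H)$ outside an $H$-orbit $O$ with $|O|\le n/2$. Then $g(z_j)=(\gamma z)_j$ for $j\notin O$, and $g$ commutes with $H$.

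*Proof.* (a) The scale factors converge to the ratio of the diameters, and the translation parts are bounded.

(b) Otherwise, (a) gives counterexamples $\gamma_\nu$ that converge to some $h\in H$. But then $\gamma_\nu h^{-1}$ is eventually direct with trivial permutation.

(c) The first claim holds because $hz$ agrees with $z$ outside $O$. For $\kappa\in H$, the similarities of $g\kappa$ and $\kappa g$ therefore agree on all $z_j$ with $j\notin O$. These are at least two points, and two similarities of equal orientation that agree on two points are equal. ∎

By (b), $X_H$ is open in $\mathrm{Fix}(H)$.

## 3 The Pattern Formation Problem

**Definition 2.** A *task* is a $\Gamma$-invariant set $\mathcal F\subseteq\mathbb C^n$. An algorithm *solves* $\mathcal F$ from $x\in X^\circ$ if every execution from $x$ eventually stays frozen forever at a member of $\mathcal F$.

Forming a single pattern $f$ is the task $\Gamma f$.

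**Definition 3.** A free symmetry group is *admitted* if it fixes a member of $\mathcal F$. A symmetry group is *feasible* if all its free subgroups are admitted. A configuration $x\in X^\circ$ is *feasible* if $\Gamma_x$ is.

**Theorem 4.** Let $n\ge 3$ and let $\mathcal F$ be a task.

(a) If $x\in X^\circ$ is not feasible, then $\mathcal F$ cannot be solved from $x$, even by fully synchronous robots with memory and uninterrupted moves.

(b) There is one algorithm for oblivious asynchronous robots that solves $\mathcal F$ from every feasible configuration.

Part (a) is the known symmetry argument [14, 15]. Let $H\le\Gamma_x$ be free and not admitted. Choose a coordinate system for one robot in each orbit and transport it by $H$. Robots in the same orbit then have equal histories in the synchronous execution, which therefore never leaves $\mathrm{Fix}(H)$.

The condition is easy to evaluate. A free group $H$ is admitted by a pattern exactly if some copy of the pattern is invariant under the isometries of $H$ and the multiplicity of each point is divisible by the order of its stabilizer. If a robot of $x$ is fixed by $\Gamma_x$, only the trivial group is free. Otherwise, it suffices to test the group of all rotations of $x$ and the group generated by the reflections in its empty mirrors.

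For part (b), we use the two known universal cases.

**Theorem 5** ([5]; [9] for $n\ne4$ and [12] for $n=4$). In the model of Section 2, the point and the regular $n$-gon can each be formed from all $x\in X^\circ$ by a single algorithm.

From now on, we assume that $\mathcal F$ contains neither of these patterns. The transitive cyclic group is then not admitted, so regular polygons are not feasible.

## 4 Growing an Algorithm

A *rule* on a $\Gamma$-invariant set $W$ assigns a finite nonempty set $\Delta_j(x)$ of destinations to every $x\in W$ and every robot $j$. It must be equivariant: $\Delta_{\pi(j)}(\gamma x)=g(\Delta_j(x))$ for $\gamma=(g,\pi)$. A robot executes a rule by labeling its snapshot arbitrarily and choosing its lexicographically least destination. Our arguments hold for every choice among the destinations.

We assemble rules from the following parts.

**Definition 6.** A *piece* is a compact set $Z\subseteq X$, together with a symmetry group $H$ and an $H$-orbit $M$ with $|M|\le n/2$, such that:

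- **(P1)** $Z$ is a union of $H$-invariant *cells* $S_1\times\dots\times S_n$, where $S_j$ is a point for $j\notin M$. If $|M|\ge2$, every $S_j$ is a segment or a point.
- **(P2)** $\Gamma_z\le H$ for all $z\in Z\cap X^\circ$.
- **(P3)** Suppose $|M|=n/2$. If $n=4$ or $H$ is not free, then $M$ is inner in every $z\in Z$.
- **(P4)** If $|M|\ge2$ and a reflection in $H$ fixes $j\in M$, then $S_j$ is perpendicular to its mirror, and its length is at least a positive constant depending only on $Z$.

A few configurations need separate treatment. They form a $\Gamma$-invariant closed subset $W_*$ of $X$, the *core*, which we fix in Section 4.3.

**Definition 7.** A *region* is a set $W=W_*\cup\Gamma Z_1\cup\dots\cup\Gamma Z_r$, where the $Z_q$ are pieces, together with a rule under which every execution from a feasible member of $W$ stays in $W$ and solves $\mathcal F$. An *extension* of $W$ is a region that contains $W$ and has the same rule on $W$.

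Regions are closed in $X$. To add a piece $Z$ to $W$, it suffices to give an equivariant rule under which every execution from $Z\setminus W$ stays in $Z\setminus W$ until it is frozen at a feasible member of $W$.

### 4.1 Tracks and Forks

We use two kinds of moves. Tracks preserve the symmetry group, and forks reduce it.

Let $K$ be a symmetry group that acts freely on an orbit $O$ with $|O|\le n/2$. The robots in $O$ are the *movers*. A *track* is a pair $(x,v)$, where $x\in X_K$, the vector $v\in\mathbb C^n$ is nonzero exactly on $O$, and $x+v\in\mathrm{Fix}(K)$. For $t\in\mathbb R^O$, let $x[t]$ arise from $x$ by placing each mover $j$ at $x_j+t_jv_j$. The track is *admissible* if the following open conditions hold.

- **(A1)** Suppose $|O|=n/2$. If $n=4$ or $K$ is not free, then $O$ is inner in $x$.
- **(A2)** If $|O|=n/2\ge3$ and $K$ is free with center $c$, then the vectors $v_j$, $j\in O$, are not all parallel, and $v_j$ is not perpendicular to $x_j-c$.
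- **(A3)** If $|O|\ge2$, $n\le 2|O|+2$, and $K$ fixes a robot $r$, then $v_j$ is not perpendicular to $x_j-x_r$ for $j\in O$.

**Definition 8.** Let $K$ be feasible, let $B\subseteq X_K$ be compact, and let $v$ be a continuous field on $B$ such that every $(x,v(x))$ is an admissible track with movers $O$. We call $x[t]$ a *$B$-configuration* if $x$ and all $x+t_jv(x)$ lie in $B$. Its *width* is $\max t-\min t$. The pair $(B,v)$ is a *track family* if:

- **(T1)** For $x\in B$, the set $\{s:x+sv(x)\in B\}$ is an interval along which $v$ is constant.
- **(T2)** If $\gamma x[t]=x'[t']$ for $B$-configurations of sufficiently small width, then there is an $s_0$ with $\gamma(x+sv(x))=x'+(s+s_0)v(x')$ for all $s$.
- **(T3)** Every $B$-configuration of sufficiently small width that lies in $W_*$ has width zero.

To define forks, let $x_0\in X_H$, where $H$ is neither free nor transitive. For $x\in X_H$ near $x_0$, we choose movers $O$ and sets $V_j(x)$ of *branch vectors*.

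1. If $H$ contains a nontrivial rotation and a robot $j$ is at its center $c$, let $O=\{j\}$. Let $V_j(x)$ be the $H$-orbit of the vector $u(x_a-c)$, where $a\neq j$ and $u\in\mathbb C\setminus\{0\}$ are fixed so that this vector is parallel to no mirror.
2. If $H$ is generated by one reflection, let $O=\{j\}$ for a robot on the mirror. Let $V_j(x)$ consist of the two normals of length $|x_a-x_b|$, for two fixed other robots $a,b$.
3. Otherwise, $H$ is dihedral of order $2k\ge4$, its center $c$ is empty, and $n\geq 2k$. Let $O$ be an orbit of $k$ robots on mirrors, and let $V_j(x)=\{\pm\mathrm i(x_j-c)\}$. If $n=2k$, the two orbits have different radii, since $H$ is not transitive, and we take the inner one.

The *fork* $Y(x,\eta)$ consists of all $z$ with $z_j\in x_j+[0,\eta]V_j(x)$ for $j\in O$, and $z_j=x_j$ otherwise. For a small compact neighborhood $A$ of $x_0$ in $X_H$ and small $\eta$, we have:

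- **(F)** If $x,x'\in A$ and $\gamma$ maps a member of $Y(x,\eta)$ into $Y(x',\eta)$, then $\gamma=gh$, where $h\in H$, $gx=x'$, and $g$ maps branch vectors to branch vectors. In case 3, $g$ preserves their signs.

Indeed, by Lemma 1, $g$ commutes with $H$ and matches the robots outside $O$. The base point of a mover is the center of $H$ or the projection of the mover to its mirror, so $g$ matches the base points too.

Consequently, $Y(x_0,\eta)$ and $\bigcup_{x\in A}Y(x,\eta)$ are pieces. Note that $H$ acts freely on the pairs of a mover and one of its branches.

### 4.2 Ensuring That No Move Is Pending

The next lemma describes how a new move can meet an existing piece. Its proof is given in the appendix.

**Lemma 9 (Alignment lemma).** Let $Z$ be a piece.

(a) Let $(B,v)$ be a track family. If a $B$-configuration $x[t]$ of sufficiently small width lies in $\Gamma Z$, then so does $x[s]$ for every $s\in[\min t,\max t]^O$.

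(b) Consider forks of the third kind over $A$. For all sufficiently small $\eta$ and all $x\in A$, either $Y(x,\eta)\subseteq\Gamma Z$ or $Y(x,\eta)\cap\Gamma Z\subseteq\{x\}$.

**Lemma 10 (Track lemma).** Let $W$ be a region and $(B,v)$ a track family. Some extension of $W$ contains every $x\in B$ with $x+Tv(x)\in B\cap W$ for some $T\ge0$. The added piece consists of $B$-configurations.

*Proof.* By Lemma 9(a) and (T3), there is an $\eta>0$ such that all $B$-configurations of width at most $\eta$ satisfy
$$x[t]\in W\ \Longrightarrow\ x[s]\in W\ \text{ for all } s\in[\min t,\max t]^O.\tag{1}$$
Decrease $\eta$ so that these configurations lie in $X^\circ$, satisfy (T2), and have $O$ inner whenever (A1) requires it. Let $Z$ be the set of those among them for which $x+Tv(x)\in B\cap W$ for some $T\ge\max t$.

The set $Z$ is compact and satisfies (P1) and (P3), while (P4) is vacuous. By (T2), a symmetry of $x[t]$ shifts the track of $x$. Since the symmetry has finite order, the shift is zero, so it fixes $x$. This proves (P2), and it shows that all members of $Z$ are feasible.

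For $x[t]\in Z\setminus W$, define
$$T=\min\{s\ge\max t: x+sv\in W\},\qquad a=\min\{b\le T: x[s]\in W\text{ for all }s\in[b,T]^O\}.$$
Both minima exist, and $a>\min t$, because $W$ is closed and $x[t]\notin W$. Let $d=\min(a,\min t+\eta)$. Every mover with $t_j<d$ heads for $x_j+dv_j$, and all other robots stay. This rule is equivariant by (T2).

Consider an execution from $x[t^0]\in Z\setminus W$, with initial values $T$ and $a$. We claim that, as long as $\min t<a$, the position and the pending destination of each mover $j$ have parameters in $[t_j^0,\max(t_j^0,a)]$ and at most $\min t+\eta$, and no other robot moves.

Under this invariant, the current configuration $x[t]$ lies in $Z$ and $\max t^0\le\max t\le T$. It does not lie in $W$: otherwise (1) would give first $\max t=T$ and then $a\le\min t$. Every snapshot therefore yields the same $T$ and $a$, and the destination computed from it preserves the invariant.

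Whenever all robots have started and completed a further cycle, $\min t$ has reached $a$ or grown by at least $\min(\eta,\delta/|v_j|)$. So it reaches $a$. At that moment, each mover has parameter $\max(t_j^0,a)$, which bounds its pending destination. The system is frozen, and it lies in $W$ by the definition of $a$. ∎

### 4.3 Ensuring That the Pattern Is Reached

If the symmetry group is transitive, no robot can be told to rest. We handle this case with a supporting polygon. For even $n$, let $\omega=e^{2\pi\mathrm i/n}$ and $\tau=\tan(\pi/n)$, and define
$$r(t)_j=\omega^j\bigl(1+\mathrm i(-1)^jt_j\bigr)\qquad(j\in\mathbb Z_n,\ t\in[0,\tau]^n).$$
Robot $j$ lies on side $j$ of a regular $n$-gon, and neighboring robots are shifted from the midpoints in opposite directions. The *ring* is the closed set $R=\Gamma\, r([0,\tau]^n)$.

Let $D$ be generated by $(w\mapsto\omega^2w,\ j\mapsto j+2)$ and $(w\mapsto\omega\bar w,\ j\mapsto1-j)$. It acts on the configurations $r(t)$ by permuting the $t_j$. Every free transitive dihedral group is conjugate to $D$. Apart from the point and the regular polygon, the configurations fixed by $D$ are copies of $r(t^*,\dots,t^*)$ with $0<t^*\le\tau$. We call these copies *ring patterns*.

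**Lemma 11.**

(a) If $\gamma\,r(t)=r(t')$ and $t\ne0$, then $\gamma\in D$, up to exchanging robots at the same position.

(b) Near every member of $R\cap X^\circ$ other than a regular polygon, $R$ is the image of a convex set under a smooth embedding.

By (a), the robots can recover the polygon at all times while they slide along its sides to a ring pattern. For the other patterns, the initial region contains only short final moves.

**Lemma 12.** There are a core $W_*$ and a region $W_0$ such that $W_0$ meets $X_K$ for every admitted group $K$. The set $W_*\cap X^\circ$ equals $R\cap X^\circ$ if $\mathcal F$ contains a ring pattern, and it is empty otherwise.

Both lemmas are proved in the appendix. All regions below are extensions of $W_0$.

## 5 Covering the Feasible Configurations

Let $\Omega_H=X_H\setminus W_*$. We call $x_0\in\Omega_H$ *coverable* if it has a neighborhood $N$ in $X_H$ such that every region has an extension containing $N$. A compact set of coverable members of $\Omega_H$ can then be added to any region in finitely many steps.

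### 5.1 Free Symmetry Groups

**Lemma 13.** Let $K$ be free and not transitive, and let $x,y\in X_K$. There is a path in $X_K$ from $x$ to a member of $\Gamma y$.

The proof is a dimension count and can be found in the appendix.

**Lemma 14.** If $K$ is admitted and not transitive, every $x_0\in\Omega_K$ is coverable.

*Proof.* We first construct track families near an arbitrary $y\in X_K$. Call every orbit *movable*, with one exception: if $n=4$ and $|K|=2$, only the inner pair is movable. This pair exists, since otherwise $y$ would be a rectangle.

For a movable orbit $O$, fix $j\in O$ and distinct robots $a,b\notin O$. The equation $v_j(x)=u(x_a-x_b)$ determines a track for each $u\ne0$. Condition (A2) excludes only finitely many directions of $u$ at $y$. We choose two admissible values that are linearly independent over $\mathbb R$, together with their negatives. We call the resulting fields the *standard fields* at $y$.

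On a small closed ball $B$ around $y$ in $\mathrm{Fix}(K)$, they satisfy (T1), because they depend only on resting robots. For (T2), write $\gamma=gh$ by Lemma 1. The element $h$ fixes the track of $x$. The similarity $g$ commutes with $K$ and maps the resting robots of $x$ to those of $x'$, so it maps $v(x)$ to $v(x')$. It thus maps the line of each mover to a line that is parallel to, and meets, the corresponding line of $x'$. This gives (T2). If $y\in\Omega_K$, a small $B$ avoids the core, which gives (T3).

*Step 1: Every $y\in\Omega_K$ has an open neighborhood $N$ such that every region that meets $N$ has an extension containing $N$.*

Let $z^*\in N$ lie in the region, and let $z\in N$. In the exceptional case $n=4$, $|K|=2$, replace $z^*$ by its image under the direct similarity that takes its outer pair to that of $z$. This similarity is close to the identity and commutes with $K$, as in Lemma 1(c).

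We can now go from $z$ to $z^*$ by adjusting the movable orbits in a fixed order, with two segments along standard fields for each orbit. If $N$ is small, this path stays in $B$. Apply Lemma 10 to the standard fields in reverse order, each with both signs. By backward induction along the path, the resulting region contains every $z\in N$.

*Step 2: Every region has an extension that meets the connected component $C$ of $x_0$ in $\Omega_K$.*

By Lemmas 12 and 13, some path in $X_K$ leads from $x_0$ to $W_0$. If it avoids the core, we are done. Otherwise, let $z_0$ be its first point in $R$, and choose $y\in C$ close to $z_0$.

We show that $y$ has a unique nearest point in $R$, by the usual argument for sets of positive reach [8]. Write $R$ locally as the image of a convex set under an embedding $\Phi$, using Lemma 11(b). Let $z=\Phi(p)$ and $z'=\Phi(p')$ both be nearest to $y$. Then $\langle y-z,d\Phi_p(p'-p)\rangle\le0$, and $z'-z=d\Phi_p(p'-p)+O(|z'-z|^2)$. Hence
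$$|z'-z|^2=2\langle y-z,z'-z\rangle\le \mathrm{const}\cdot|y-z|\,|z'-z|^2,$$
which forces $z=z'$ if $y$ is close enough to $z_0$.

The group $K$ acts isometrically on $\mathbb C^n$, fixes $y$, and preserves $R$. It therefore fixes $z$, and $z\in X_K$ because $z$ is close to $z_0$. The open ball $U$ of radius $|z-y|$ around $y$ avoids the core, and $U\cap\mathrm{Fix}(K)\subseteq C$.

The vector $z-y$ is nonzero on some movable orbit. To see this in the exceptional case, note that $z-y$ is orthogonal to all vectors $(\alpha z_j+\beta)_j$, because $R$ is invariant under similarities. These vectors take arbitrary values on a pair of robots, so $z-y$ cannot be supported on the outer pair.

Some standard field at $z$ thus has $\langle v_j,z_j-y_j\rangle>0$ for one mover, and by symmetry for all movers. For small $s_0>0$, all configurations $z[-t]$ with $0\ne t\in[0,s_0]^O$ lie in $U$. The segment $\{z-sv:0\le s\le s_0\}$ therefore satisfies (T3) and is a track family. It meets $C$, and Lemma 10 adds it to the region.

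To finish, join a point of $C$ in the region to $x_0$ by a path in $C$. Cover the path by finitely many neighborhoods from Step 1, ending with that of $x_0$, and add them in turn. ∎

### 5.2 Symmetries That Can Be Broken

**Lemma 15.** For every feasible group $H$, every $x_0\in\Omega_H$ is coverable.

*Proof.* We use induction on $|H|$. If $H$ were transitive, it would be conjugate to $D$. Then $\mathcal F$ would contain a ring pattern and $x_0$ would lie in the core. So $H$ is not transitive, and by Lemma 14 we may assume that it is not free.

Choose $A$ and $\eta$ so small that (F) holds, the forks over $A$ lie in $X^\circ\setminus W_*$, and their union is a piece. Let $\sigma$ be a choice of one branch for each mover, and let $K_\sigma$ be its stabilizer in $H$. This is a proper subgroup that acts freely on $O$. If all movers are displaced along $\sigma$ by positive parameters that are constant on $K_\sigma$-orbits, the configuration lies in $\Omega_{K_\sigma}$ by (F). We call it an *$\eta$-corner* if all parameters equal $\eta$. By induction, the given region has an extension $W$ that contains all $\eta$-corners over $A$.

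If there is only one mover, add the piece $\bigcup_{x\in A}Y(x,\eta)$. Outside $W$, the mover goes outward along its branch to the first configuration in $W$. At the base point, it may take any branch. This rule is equivariant by (F), and the system is frozen when it reaches $W$.

Now consider forks of the third kind. By Lemma 9(b), there is an $\eta'\in(0,\eta)$ such that for all $x\in A$,
$$Y(x,\eta')\subseteq W\quad\text{or}\quad Y(x,\eta')\cap W\subseteq\{x\}.\tag{2}$$

We first connect the $\eta'$-corners to the $\eta$-corners. Fix $\sigma$, put $K=K_\sigma$, and let $O_1,\dots,O_p$ be the $K$-orbits in $O$. Let $B_q$ consist of the configurations over $A$ that are displaced along $\sigma$ with parameter $\eta$ on $O_1,\dots,O_{q-1}$, a common parameter $s\in[\eta',\eta]$ on $O_q$, and parameter $\eta'$ on the remaining movers. Let $v$ be given by the branch vectors on $O_q$.

We check that $(B_q,v)$ is a track family. Conditions (T1) and (T3) are immediate. Condition (T2) follows from (F), since the element $h$ must preserve $\sigma$ and thus lies in $K$. It remains to check admissibility at $z\in B_q$.

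- If $|O_q|=n/2$, then $O_q=O$ is inner. This gives (A1).
- If, in addition, $k\ge3$, the branch vectors are not all parallel, and $\langle v_j,z_j-c\rangle=s|v_j|^2>0$. This gives (A2).
- In the situation of (A3), $K$ is generated by one reflection, because the center is empty. Thus $|O_q|=2$, the number $k$ is even, and $n\le6$. Hence $k=2$. The fixed robot $r$ and the base points of $O$ lie on the two perpendicular mirrors of $H$, so $v_j$ is parallel to $x_r-c\ne0$. Then $\langle v_j,z_j-x_r\rangle=s|v_j|^2-\langle v_j,x_r-c\rangle$ is nonzero, provided $\eta$ was chosen small enough.

Apply Lemma 10 for $q=p,\dots,1$, and do so for every $\sigma$. The resulting region $W'$ contains all $\eta'$-corners. In the added configurations, every robot of $O$ has parameter at least $\eta'$. By (F), the added sets therefore meet each $Y(x,\eta')$ only in corners.

Finally, add the piece $\bigcup_{x\in A}Y(x,\eta')$. Outside $W'$, each mover heads for the end of its branch, and it may choose either branch while it is on its mirror. The rule is equivariant by (F). An execution from $Y(x,\eta')\setminus W'$ moves only outward, so by (2) it cannot meet $W'$ before it reaches a corner. It reaches a corner in finite time and is frozen there. ∎

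### 5.3 Putting Everything Together

*Proof of Theorem 4(b).* Take one group $H$ from each conjugacy class of feasible groups. By Lemma 15, each $\Omega_H$ is covered by countably many neighborhoods that can be added to any region. Adding them one after another gives a chain of extensions
$$W_0\subseteq W_1\subseteq W_2\subseteq\cdots$$
whose union contains every feasible configuration. The rules agree, so they define one rule on the union. Outside the union, all robots stay. An execution from a feasible $x\in W_q$ uses only the rule of $W_q$ and therefore solves $\mathcal F$. ∎

The construction does not rely on a robot keeping its coordinate system between cycles. It is also effective, as we show in the appendix.

**Proposition 16.** The constructed algorithm can be executed by a machine with exact real arithmetic, comparisons, and polynomial root finding, given the coordinates of finitely many members of $\mathcal F$ as constants.

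## 6 Conclusions

For three or more robots in the plane without chirality, freely acting symmetry groups are the only obstacle to reaching and keeping an acceptable configuration. Neither memory, nor synchrony, nor uninterrupted motion enlarges the set of solvable instances. The bound on $n$ is necessary, since two oblivious asynchronous robots cannot gather [14].

Our result concerns solvability. We give no bound on the number of moves or on the local computation, and an efficient algorithm for the same instances would be of interest. Another direction is three-dimensional space, where synchronous robots have been studied with chirality [17] and, for plane formation, without it [15]. An extension of our method would need, in particular, a counterpart of the ring for vertex-transitive polyhedra.

## A Appendix – Proof Details

### A.1 Proof of the Alignment Lemma

Let $K$ and $O$ be the group and the movers of the tracks or forks, and let $H$ and $M$ be those of the piece. Part (a) is trivial for $|O|=1$, so assume $|O|\ge2$.

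Suppose the claim fails for widths, or fork sizes $\eta_\nu$, that tend to zero. By compactness, we obtain base points $x_\nu\to x\in X_K$ and witnesses $z_\nu\in\Gamma Z$ with $z_\nu\to x$. In (a), $z_\nu=x_\nu[t_\nu]$, where $t_\nu\to0$ and no $t_\nu$ is constant. In (b), $z_\nu\in Y(x_\nu,\eta_\nu)\setminus\{x_\nu\}$. In both cases, $z_\nu$ is $K$-symmetric outside $O$ but is not fixed by $K$.

Write $z_\nu\in\gamma_\nu Z$. By Lemma 1(a), we may assume that $\gamma_\nu\to\gamma$. After replacing $Z$ by the piece $\gamma Z$, we have $z_\nu\in g_\nu Z$ for direct similarities $g_\nu$ that tend to the identity, and $x\in Z$. By (P2), $K\le H$. Hence $O\subseteq M$ or $O\cap M=\emptyset$.

For $\kappa\in K$, put $\kappa_\nu=g_\nu\kappa g_\nu^{-1}$. Let $\prod S_j$ be a cell of $g_\nu Z$ that contains $z_\nu$. It is invariant under all $\kappa_\nu$, so $z_\nu$ is symmetric under these elements outside $M$. Let $d$ be the number of robots outside $O\cup M$. On their positions, $\kappa$ and $\kappa_\nu$ agree. Thus
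$$d\ge2\ \Longrightarrow\ \kappa_\nu=\kappa\text{ for all }\kappa\in K.$$

*Case 1: $O\subseteq M$.* Here $d\ge2$, so the cell is $K$-invariant, and its factors are convex. We drop the index $\nu$.

In (a), let $j,l\in O$. The element of $K$ that takes $l$ to $j$ maps $z_l\in S_l$ to $x_j+t_lv_j$, so this point lies in $S_j$. By convexity, the cell contains $x[s]$ for all $s\in[\min t,\max t]^O$.

In (b), each $j\in O$ is fixed by a reflection in $K$. The segment $S_j$ is invariant under it and, by (P4), perpendicular to its mirror. The midpoint of $S_j$ is therefore the projection of $z_j$ to the mirror, which is $x_j$. The lengths of these segments are bounded below, so for large $\nu$ the cell contains the whole fork.

Both conclusions contradict the choice of the witnesses.

*Case 2: $O\cap M=\emptyset$.* The positions of the movers form an orbit under the isometries $\kappa_\nu$. If $d\ge2$, then $K$ fixes $z_\nu$, a contradiction. For $d\le1$, we show that we are in part (a) and that there is a point $c$, fixed by all $\kappa$ and all $\kappa_\nu$, such that $\langle v_j,x_j-c\rangle$ is nonzero in the limit.

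If $d=1$, the remaining robot $r$ is fixed by $K$, which excludes (b). Since $|M|\le n/2$, we have $n\le2|O|+2$. By (A3), the position of $r$ is a suitable point $c$.

If $d=0$, then $|O|=|M|=n/2$. If $n=4$ or $K$ is not free, both $O$ and its complement $M$ are inner in $x$, by (P3) and by (A1) or the definition of the fork. This is impossible. So $K$ is free, $|K|\ge3$, and (A2) applies.

Put the center $c$ of $K$ at $0$, and let $c_\nu=g_\nu(0)$. Choose a rotation $\kappa=(w\mapsto\zeta w,\pi)$ in $K$ with $\zeta\ne1$. Symmetry under $\kappa_\nu$ gives
$$(z_\nu)_{\pi(j)}=\zeta\,(z_\nu)_j+(1-\zeta)c_\nu\qquad(j\in O).$$
Both $(z_\nu)_{\pi(j)}$ and $\zeta(z_\nu)_j$ lie on the line of mover $\pi(j)$. Hence $(1-\zeta)c_\nu$ is parallel to the lines of all movers. By (A2), $c_\nu=0$ for large $\nu$, and $c$ is a suitable point.

In either subcase, all movers of $z_\nu$ have the same distance from $c$, by symmetry under the $\kappa_\nu$. By symmetry under $K$, this distance is the same function of the track parameter for every mover. The function is strictly monotone near $0$, uniformly for large $\nu$. So $t_\nu$ is constant, a contradiction. ∎

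### A.2 Proof of Lemma 11

(a) Each side of the supporting polygon contains at most two robots. The occupied points are therefore the vertices of their convex hull. If there are only two of them, then $n=4$ and $t=t'=(\tau,\tau,\tau,\tau)$. The claim then holds because $D$ realizes all four isometries of this segment.

Otherwise, the labels run counterclockwise around the hull, and $\gamma$ preserves or reverses this order according to its orientation. Exchange coincident robots and compose with an element of $D$, so that $\gamma$ is direct and its permutation is $j\mapsto j+e$ with $e\in\{0,1\}$. Put $s_j=(-1)^jt_j$ and $s'_j=(-1)^{j+e}t'_{j+e}$. After division by $\omega^{j+e}$, the equation $\gamma\,r(t)=r(t')$ reads
$$\alpha(1+\mathrm is_j)+\beta\omega^{-j}=1+\mathrm is'_j\qquad(j\in\mathbb Z_n)$$
for some $\alpha,\beta\in\mathbb C$. Multiply by $(-1)^j$ and sum. Since $n\ge4$ is even, this gives
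$$\alpha\sum_j t_j=(-1)^e\sum_j t'_j.$$
So $\alpha$ is real. The real parts now give $\alpha+\operatorname{Re}(\beta\omega^{-j})=1$ for all $j$, whence $\alpha=1$ and $\beta=0$. Finally, $e=0$ because $\sum t_j>0$ and $\sum t_j'\ge 0$.

(b) We may assume that the given point is $r(t)$. Let $\Phi(\alpha,\beta,t')=(\alpha\,r(t')_j+\beta)_j$, with the formula for $r$ extended to all real $t'$. A vector in the kernel of its differential at $(1,0,t)$ satisfies
$$\dot\alpha(1+\mathrm is_j)+\dot\beta\omega^{-j}+\mathrm i\dot s_j=0\qquad(j\in\mathbb Z_n).$$
The same alternating sum shows that $\dot\alpha$ is real, and the real parts then show that the vector is zero. So $\Phi$ is an embedding near $(1,0,t)$.

Suppose that $\gamma_\nu r(t_\nu)\to r(t)$. By Lemma 1(a) and part (a), a subsequence of $(\gamma_\nu)$ converges to an element of $D$. Absorbing this element into $t_\nu$ represents these configurations by parameters that tend to $(1,0,t)$. Hence $R$ agrees near $r(t)$ with the image under $\Phi$ of a small ball intersected with $\mathbb C^2\times[0,\tau]^n$. ∎

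### A.3 Proof of Lemma 12

We select finitely many pairwise dissimilar members of $\mathcal F$ such that every admitted group has a conjugate that fixes one of them. If $\mathcal F$ contains a ring pattern, we select one and use it for all groups conjugate to subgroups of $D$. The other selected patterns then lie outside $R$. Indeed, by Lemma 11(a), a free symmetry group that fixes $r(t)$ with $t\neq0$ has the same isometries as a subgroup of $D$, and two free actions of a group on $n$ robots differ only by a relabeling.

We treat each selected pattern $f$ separately and take the union of the resulting sets. For patterns other than the ring pattern, the set is the $\Gamma$-orbit of a compact set arbitrarily close to $f$. By Lemma 1(a), the sets can be made pairwise disjoint.

**The ring pattern.** Let $f=r(t^*,\dots,t^*)$. We put $R$ into the core. In $r(t)$ with $t\ne0$, robot $j$ heads for $f_j$. We transport this instruction by $\Gamma$, allowing all destinations that arise. In a regular polygon, the robots stay.

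By Lemma 11(a), the destination is unique if the positions are distinct or $t^*=\tau$. In an execution from a feasible $r(t)$, every $t_j$ moves monotonically to $t^*>0$. So $t$ stays nonzero, and if $t^*<\tau$, no two robots meet. The robots therefore reach $f$.

For $K\le D$, choose $t\in(0,\tau)^n$ constant on $K$-orbits, with different values on different orbits. Then $r(t)\in X_K$.

**Other patterns without multiplicities.** The group $H=\Gamma_f$ is not transitive. If it is not free, let $Z=Y(f,\eta)$. If it is free, let $Z=\{f[t]:t\in[0,\eta]^O\}$ for a track at $f$, with $O$ inner if $n=4$ and $|H|=2$.

For small $\eta$, Lemma 1 shows that $z,\gamma z\in Z$ implies $\gamma\in H$. Thus $Z$ is a piece. The rule that sends every robot $j$ to $f_j$ is equivariant, and its executions stay in $Z$ and reach $f$.

For a free subgroup $K\le H$, displace all movers $K$-symmetrically, by different positive amounts on different $K$-orbits. The stabilizer of the result contains $K$, acts freely on $O$, and preserves each $K$-orbit in $O$. It therefore equals $K$.

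**Other patterns with multiplicities.** Put the centroid of $f$ at $0$, and call the points $f_j$ *sites*. For a site $p\ne0$, let
$$u_p^\pm=e^{\pm\mathrm i\pi/4}\,p/|p|,\qquad L_p^\pm=p+[0,\varepsilon]u_p^\pm.$$
Let $Q$ be the set of configurations $z$ such that:

- for each site $p\ne0$, the robots with $f_j=p$ lie on $L_p^+\cup L_p^-$, and each of the two segments contains one of them (a robot at $p$ counts for both);
- the robots with $f_j=0$ satisfy $|z_j|\le\varepsilon$.

The set $Q$ is compact and $\Gamma_f$-invariant, and it is preserved when robots move towards their sites. We claim that for small $\varepsilon$,
$$z,\gamma z\in Q\ \Longrightarrow\ \gamma\in\Gamma_f.\tag{3}$$
By Lemma 1(b), it suffices to consider a direct similarity $g(w)=\alpha w+\beta$ with $z,gz\in Q$. For a site $p\neq0$, the vectors $u_p^+$ and $u_p^-$ are orthogonal. Hence the minimum of $\langle z_j-p,u_p^\pm\rangle$ over the robots of that site is zero, and the same holds for $gz$. We have
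$$g(z_j)-p=(z_j-p)+(g(p)-p)+(\alpha-1)(z_j-p).$$
Comparing the minima gives $|g(p)-p|\le2\varepsilon|\alpha-1|$. There are two different nonzero sites $p,p'$, so $|\alpha-1|\,|p-p'|\le4\varepsilon|\alpha-1|$. For small $\varepsilon$, this forces $\alpha=1$ and then $\beta=0$, which proves (3).

Let $Q_1$ be the set of $z\in Q$ in which two robots are exactly at a common site. We put $\Gamma Q_1$ into the core. It is closed in $X$ and disjoint from $X^\circ$.

Let $K\le\Gamma_f$ be admitted. It is not transitive, as $f$ is neither a ring pattern nor a point. We choose $y^K\in Q\cap X^\circ\cap\mathrm{Fix}(K)$ by placing the robots of one site $p$ from each $K$-orbit of sites.

- If the stabilizer of $p$ in $K$ is trivial, one robot stays at $p$ and the others are displaced to distinct points.
- If it is nontrivial and $p\ne0$, it is a reflection that exchanges $L_p^+$ and $L_p^-$. We displace all robots of the site in mirror pairs.
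- If it is nontrivial and $p=0$, we displace all robots of the site in free $K$-orbits.

At the site $0$, we use only directions off the mirrors of $f$. Let $\varepsilon'>0$ be smaller than all nonzero displacements in all $y^K$. Choose a $K$-orbit $M$ of displaced robots. Let $Z_K$ be the cell in which each $j\in M$ ranges over the segment of length $\varepsilon'$ from $f_j$ towards $y^K_j$, and the other robots are placed as in $y^K$. Then $Z_K\subseteq Q$. When all robots of $M$ are at their sites, the configuration lies in $Q_1$.

We check that $Z_K$ is a piece. Conditions (P1) and (P4) are clear. Condition (P3) matters only for $n=4$ and $|K|=2$. The multiplicities of $f$ are then $2,1,1$, because $2,2$ is a ring pattern and $3,1$ has a fixed robot. So $M$ is the pair at the double site, which is inner.

For (P2), let $\gamma$ fix $z\in Z_K\cap X^\circ$. By (3), $\gamma\in\Gamma_f$. Some robot of $M$ is displaced, and only robots of $M$ have displacements in $(0,\varepsilon']$. So $\gamma$ maps the segment of this robot to the segment of a robot of $M$. Some $\kappa\in K$ does the same. The isometry of $\kappa^{-1}\gamma$ preserves the pattern and fixes $0$ and the first segment pointwise. By the choice of directions, it is the identity. Thus $z$ and $\kappa^{-1}z$ have the same set of positions. A member of $Z_K$ is determined by this set, so $\kappa^{-1}z=z$ and $\gamma=\kappa$.

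In particular, the member of $Z_K$ in which all robots of $M$ are displaced by $\varepsilon'$ lies in $X_K$.

It remains to give the rule on $\Gamma(Q_1\cup\bigcup_K Z_K)$. In $Q_1$, all robots head for their sites. Elsewhere, the robots within distance $\varepsilon'$ of their sites do so, and the others stay. By (3), the rule is equivariant. An execution from $Z_K$ stays in $Z_K$ until it enters $Q_1$, which it does in finite time. All moves, including pending ones, lead towards the same sites. The execution therefore stays in $Q_1$ and ends frozen at $f$. ∎

### A.4 Proof of Proposition 16

Let $\Bbbk$ be the real closure of the field generated by the coordinates of the selected patterns. The machine can enumerate $\Bbbk$ and decide first-order statements about the reals with parameters in $\Bbbk$ [1].

The region $W_0$, all added pieces, and their rules are semialgebraic if the neighborhoods in the proofs are taken to be balls. Each addition of a piece is justified by first-order conditions on its data and on the current region. These are (P1)–(P4), feasibility of the new configurations, equivariance, and one of the following:

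- (T1), (T2), and (1), for a track family of the chosen width;
- (F) and the presence of the corners in the region, for a fork with one mover;
- the same two conditions, and that each fork lies in the region or meets it only in corners and possibly its base, for forks of the third kind.

The smallness conditions for $W_0$ are first-order as well. By the Tarski–Seidenberg principle, all parameters can be chosen in $\Bbbk$.

Take representatives $H$ of the feasible groups over $\Bbbk$, and enumerate the closed balls over $\Bbbk$ that lie in the sets $\Omega_H$. For each ball, search through finite sequences of semialgebraic data over $\Bbbk$ until one satisfies the above conditions and covers the ball. The search ends by Lemma 15. This produces the same chain $W_0\subseteq W_1\subseteq\cdots$ for all robots.

A robot generates the chain until it finds a region that contains its snapshot, and evaluates the rule of that region. In an execution from a feasible configuration, such a region always exists. ∎
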